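\documentclass[a4paper,11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\newtheorem{corstar}[thmstar]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\BS}{\operatorname{BS}}
\newcommand{\HNN}{\operatorname{HNN}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

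\begin{center}
{\LARGE\bf A short proof of rigidity for crossed products by Baumslag-Solitar groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Meesschaert proved that, under an irreducibility assumption, the crossed product of an amenable tracial von Neumann algebra by a nonamenable Baumslag-Solitar group $\BS(n,m)$ determines $n$ and $m$, up to the sign of $m$ when $n=|m|$. We give a short proof of this theorem. Two such crossed product decompositions of one II$_1$ factor give rise to an algebra of bimodular operators. We show that this algebra is abelian, and use it to identify the closures of the two groups acting on their Bass-Serre trees.
\end{abstract}

\section*{Introduction}

Up to isomorphism, the nonamenable \emph{Baumslag-Solitar groups} are the groups
$$\BS(n,m)=\langle a,b\mid ba^nb^{-1}=a^m\rangle \quad\text{with}\quad 2\leq n\leq |m| \; .$$
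How much of the pair $(n,m)$ is retained by a crossed product $L^\infty(X)\rtimes\BS(n,m)$ depends on the action. Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wr\'obel showed in \cite{GPTTW26} that the groups with $2\leq n<|m|$ are all measure equivalent, so any two of them have free ergodic probability measure preserving (\emph{pmp}) actions with stably isomorphic crossed products.

Rigidity appears when $\langle a\rangle$ acts \emph{aperiodically}, meaning that all its finite index subgroups act ergodically. For orbit equivalence, this was discovered by Kida \cite{Ki14} and extended to all nonamenable Baumslag-Solitar groups by Houdayer and Raum \cite{HR15}. Meesschaert then proved the following von Neumann algebraic version, of which we give a new proof.

\begin{thmstar}[\cite{Me15}]\label{thm.A}
For $i=1,2$, let $\Gamma_i=\BS(n_i,m_i)$ with $2\leq n_i\leq|m_i|$ act in a trace preserving way on an amenable tracial von Neumann algebra $P_i$. Assume that, for all $g\in\Gamma_i$, the relative commutant of $P_i\rtimes(\langle a_i\rangle\cap g\langle a_i\rangle g^{-1})$ in $P_i\rtimes\Gamma_i$ is trivial. If $P_1\rtimes\Gamma_1$ is stably isomorphic to $P_2\rtimes\Gamma_2$, then $n_1=n_2$ and $|m_1|=|m_2|$. If moreover $n_1\neq|m_1|$, then $m_1=m_2$.
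\end{thmstar}

In \cite{Me15}, the algebras $P_i$ are also assumed to be diffuse. We will not need this.

\begin{corstar}[\cite{Me15}]
The same conclusion holds if $L^\infty(X_1)\rtimes\Gamma_1$ and $L^\infty(X_2)\rtimes\Gamma_2$ are stably isomorphic, where $\Gamma_i\actson X_i$ are essentially free pmp actions that are aperiodic on $\langle a_i\rangle$.
\end{corstar}
\begin{proof}
Freeness makes $L^\infty(X_i)$ maximal abelian. So for a subgroup $S\leq\Gamma_i$, the relative commutant of $L^\infty(X_i)\rtimes S$ consists of the $S$-invariant functions. These are constant when $S$ has finite index in $\langle a_i\rangle$, and Theorem \ref{thm.A} applies.
\end{proof}

The proof in \cite{Me15} has three stages. The algebras $P_i\rtimes\langle a_i\rangle$ are first intertwined into each other, by treating $P_i$ with Vaes's theorem on normalizers \cite{Va14}, treating $L(\langle a_i\rangle)$ with a theorem of Chifan and Houdayer \cite{CH10}, and merging the two intertwinings. Next, a technical theorem on relative commutants upgrades this to a unitary conjugacy. Finally, $n$ and $m$ are extracted from the fusion rules of the bimodules over $P_i\rtimes\langle a_i\rangle$.

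Our argument runs as follows. Tensoring with the hyperfinite II$_1$ factor removes the amplification, so that $M=P_1\rtimes\Gamma_1=P_2\rtimes\Gamma_2$. In Section \ref{sec.inter}, we obtain the intertwining in one step, by applying Vaes's theorem to the crossed product of $P_i$ by a finite index subgroup of $\langle a_i\rangle$.

We then study the algebra $\cD$ of those $P_1$-$P_2$-bimodular operators on $L^2(M)$ that are invariant under the pointwise stabilizers of large finite subsets of the two Bass-Serre trees. The main point, proved in Section \ref{sec.abelian}, is that \emph{$\cD$ is abelian}. A dimension count shows that $\cD$ is built from matrix algebras. The stabilizer of such a matrix algebra acts ergodically on it. This stabilizer also fixes a vertex, so it is cyclic, and a cyclic group can act ergodically on $M_k(\C)$ only if $k=1$.

In Section \ref{sec.conj}, commutativity yields a bijection between the vertex sets of the two trees that conjugates the closure of $\Gamma_1$ onto the closure of $\Gamma_2$. The parameters are read off from this permutation group in Section \ref{sec.main}. No unitary conjugacy and no tensor products of bimodules are needed. The only deep result we use is Vaes's theorem, on which \cite{Me15} relies as well. No result of \cite{Me15} or \cite{HR15} is assumed.

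\begin{remark}
Several ideas are borrowed. The use of Vaes's theorem and of a fixed point in the Bass-Serre tree comes from \cite{Me15}, where the fixed point occurs in an argument inspired by \cite[Lemma 8.4]{IPP08}. Taking the closure of $\Gamma_i$ as the invariant is the idea of Houdayer and Raum. They classified these closures in \cite[Theorem B]{HR15}, and Section \ref{sec.main} reproves the case that we need, recovering $n$ in the same way as they do. The $P_1$-$P_2$-bimodular operators play the role of a measure equivalence coupling, in the spirit of the von Neumann couplings of \cite{IPR24}. Lemma \ref{lem.mult} is a form of a known multiplicity bound, see \cite{ILP98} and \cite[Lemma 2.5]{PSV18}.
\end{remark}

\section{Preliminaries}

As in \cite{Me15}, tracial von Neumann algebras have separable predual. Subalgebras are unital, and $C\subset M$ is called \emph{irreducible} if $C'\cap M=\C1$.

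\subsection{Hilbert bimodules}

For a II$_1$ factor $B$, we write $\dim_{B-}$ and $\dim_{-B}$ for the dimensions of left and right Hilbert $B$-modules. If $B_0\subset B$ is a II$_1$ subfactor and $\cK$ is a nonzero left $B$-module, then
\begin{equation}\label{eq.index}
\dim_{B_0-}\cK=[B:B_0]\,\dim_{B-}\cK \quad\text{in}\;\;(0,\infty] \; ,
\end{equation}
and likewise for right modules (see \cite{Jo83}). For an inclusion of factors $P\rtimes\Lambda_0\subset P\rtimes\Lambda$ given by a subgroup $\Lambda_0\leq\Lambda$, the index equals $[\Lambda:\Lambda_0]$.

\begin{lemma}\label{lem.mult}
Let $B,C\subset M$ be II$_1$ factors, with $C\subset M$ irreducible. Let $\cK$ be a $C$-$B$-bimodule with $d=\dim_{-B}\cK<\infty$. Then the vector space of bounded $C$-$B$-bimodular maps $\cK\to L^2(M)$ has dimension at most $d$.
\end{lemma}
\begin{proof}
Write $\cK=q(\C^k\otimes L^2(B))$, where $q\in M_k(B)$ is a projection with $(\Tr\otimes\tau)(q)=d$. The left action is given by a unital $*$-homomorphism $\psi:C\to qM_k(B)q$. A bimodular map is left multiplication by a row $\xi\in M_{1,k}(L^2(M))q$ that satisfies $c\,\xi=\xi\psi(c)$ for all $c\in C$.

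For two such rows, $\xi\eta^*\in L^1(M)$ commutes with $C$ and is therefore a scalar. So the rows have bounded entries, and $(\xi,\eta)\mapsto\xi\eta^*$ is an inner product. If $\xi_1,\ldots,\xi_r$ are orthonormal, then the $\xi_i^*\xi_i\in M_k(M)$ are mutually orthogonal subprojections of $q$, each of trace $1$. Hence $r\leq d$.
\end{proof}

\subsection{Baumslag-Solitar groups and their Bass-Serre trees}\label{sec.tree}

Let $\Gamma=\BS(n,m)$ with $2\leq n\leq|m|$ and put $A=\langle a\rangle$. The \emph{Bass-Serre tree} \cite{Se80} has vertex set $V=\Gamma/A$, with an edge between $gA$ and $gbA$ for every $g\in\Gamma$. Let $o$ be the vertex $A$. Its neighbours form the two $A$-orbits $Ab^{-1}o$ and $Abo$, of sizes $n$ and $|m|$. Since $\Gamma$ acts without inversions, a subgroup with a finite orbit in $V$ fixes a vertex, and is thus conjugate to a subgroup of $A$.

For $j\geq0$, let $A(j)$ be the pointwise stabilizer of the ball of radius $j$ around $o$. It has finite index in $A$. We call a subgroup of $\Gamma$ \emph{open} if it contains some $A(j)$, or equivalently, the pointwise stabilizer of some finite subset of $V$. Conjugates and finite intersections of open subgroups are open.

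\begin{lemma}\label{lem.group}
The following statements hold.
\begin{enumerate}
\item The smallest size of an $A$-orbit in $V\setminus\{o\}$ is $n$. In particular, $A$ fixes no vertex other than $o$.
\item If $ga^rg^{-1}=a^s$ with $r\neq0$, then $s/r=(m/n)^t$, where $t$ is the exponent sum of $b$ in $g$.
\item If $n=|m|$, then $a^n$ acts trivially on $V$. If $n\neq|m|$, then $\Gamma$ acts faithfully on $V$.
\item We have $A(j)=b^jAb^{-j}\cap b^{-j}Ab^j$. So every open subgroup contains a conjugate of some $A\cap gAg^{-1}$.
\item The centralizer of $A(1)$ contains a copy of the free group $\F_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Sending $x\neq o$ to the neighbour of $o$ on the geodesic $[o,x]$ is $A$-equivariant.

2. Let $\Gamma$ act on the real line by $a\cdot x=x+1$ and $b\cdot x=(m/n)x$. Then $ga^rg^{-1}$ acts as the translation by $(m/n)^tr$.

3. If $n=|m|$, then $\langle a^n\rangle$ is normal and fixes $o$. In general, the kernel of the action is a normal subgroup $\langle a^r\rangle$. If $r\neq0$, then $ba^rb^{-1}=a^{\pm r}$, and 2 gives $n=|m|$.

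4. Denote the right hand side by $C_j$. Clearly $A(j)\subset C_j$, with equality for $j=0$. Let $j\geq1$. The group $C_j$ fixes the geodesic $b^{-j}o,\ldots,b^jo$ pointwise, so it is contained in $A$ and in $b^{\pm1}C_{j-1}b^{\mp1}$. By induction, it fixes the balls of radius $j-1$ around $b^{\pm1}o$ pointwise. Since it commutes with $a$, the same holds around every neighbour of $o$. Hence $C_j\subset A(j)$.

5. By Britton's lemma \cite{Br63}, the elements $b$ and $c=aba^{-1}$ freely generate a free group: in a reduced word in $b$ and $c$, consecutive nonzero powers of $b$ are separated by $a^{\pm1}\notin\langle a^n\rangle\cup\langle a^m\rangle$. The elements $bc^{-1}$ and $b^{-1}c$ of this free group do not commute, so they generate a copy of $\F_2$. They lie in the group generated by $A$, $bAb^{-1}$ and $b^{-1}Ab$, and each of these three abelian groups contains $A(1)$.
\end{proof}

\subsection{Normalizers in HNN extensions}

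For von Neumann subalgebras $Q,N$ of a tracial von Neumann algebra $M$, we write $Q\prec_MN$ if $L^2(M)$ has a nonzero $Q$-$N$-subbimodule of finite right $N$-dimension. By \cite[Theorem 2.1]{Po06}, a nonzero corner of $Q$ then embeds into a corner of $N$. We denote by $\cN_M(Q)$ the group of unitaries of $M$ that normalize $Q$.

\begin{theorem}[{\cite[Theorem 4.1]{Va14}}]\label{thm.Vaes}
Let $M=\HNN(N,B,\theta)$ be the HNN extension of a tracial von Neumann algebra $N$ along a trace preserving embedding $\theta:B\to N$ of a von Neumann subalgebra $B\subset N$. If $Q\subset M$ is amenable, then $Q\prec_MB$, or $\cN_M(Q)''\prec_MN$, or $\cN_M(Q)''$ is amenable relative to $B$.
\end{theorem}

A crossed product $M=P\rtimes\BS(n,m)$ is the HNN extension of $N=P\rtimes A$ over $B=P\rtimes\langle a^n\rangle$. When $P$ is amenable, so are $N$ and $B$, and each of the last two alternatives gives $\cN_M(Q)''$ a nonzero amenable corner. So in that case,
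\begin{equation}\label{eq.Vaes}
Q\text{ amenable and }\cN_M(Q)''\text{ a nonamenable factor}\quad\Longrightarrow\quad Q\prec_MP\rtimes A \; .
\end{equation}

\section{Intertwining the canonical subalgebras}\label{sec.inter}

From now on, we work under the assumptions of Theorem \ref{thm.A}, and we write $A_i$, $A_i(j)$, $V_i$, $o_i$ for the objects that Section \ref{sec.tree} attaches to $\Gamma_i$.

Put $M_i=P_i\rtimes\Gamma_i$ and take $t>0$ with $M_2\cong M_1^t$. The hyperfinite II$_1$ factor $R$ satisfies $R^t\cong R$, so $M_2\ovt R\cong M_1\ovt R^t\cong M_1\ovt R$. Replacing $P_i$ by $P_i\ovt R$, with the trivial action on $R$, preserves all the assumptions. We may therefore assume that
$$M=P_1\rtimes\Gamma_1=P_2\rtimes\Gamma_2 \; ,$$
with canonical unitaries $(u_g)_{g\in\Gamma_1}$ and $(v_h)_{h\in\Gamma_2}$. For $S\leq\Gamma_i$, write $N_i(S)=P_i\rtimes S$. By Lemma \ref{lem.group}.4, $N_i(S)$ is an irreducible II$_1$ subfactor of $M$ whenever $S$ is open.

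Let $\cE$ be the von Neumann algebra of bounded $P_1$-$P_2$-bimodular operators on $L^2(M)$. Conjugation by the unitaries $\xi\mapsto u_g\xi v_h^*$ defines an action $\sigma$ of $\Gamma_1\times\Gamma_2$ on $\cE$. We write $\sigma_g$ and $\sigma_h$ for its restrictions to the two factors, and use superscripts for fixed points. Thus $\cE^{S_1\times S_2}$ consists of the $N_1(S_1)$-$N_2(S_2)$-bimodular operators. An operator that commutes with the left action of $M$ is right multiplication by an element of $M$, and vice versa. So irreducibility gives
\begin{equation}\label{eq.erg}
\cE^{\Gamma_1\times S_2}=\C1=\cE^{S_1\times\Gamma_2}\quad\text{for all open subgroups}\;\;S_i\leq\Gamma_i \; .
\end{equation}
Our main object is the $(\Gamma_1\times\Gamma_2)$-invariant $*$-algebra
$$\cD=\bigcup_{S_1,S_2\text{ open}}\cE^{S_1\times S_2} \; .$$
The setting is symmetric: conjugation by $\xi\mapsto\xi^*$ exchanges left and right, and with them the roles of the two decompositions of $M$.

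\begin{proposition}\label{prop.inter}
There are nonzero projections $e,f\in\cE^{A_1\times A_2}$ such that
$$\dim_{-N_2(A_2)}eL^2(M)<\infty\quad\text{and}\quad\dim_{N_1(A_1)-}fL^2(M)<\infty \; .$$
\end{proposition}
\begin{proof}
The algebra $Q=N_1(A_1(1))$ is amenable and irreducible, so $\cN_M(Q)''$ is a factor. This factor contains $u_g$ for every $g$ that centralizes $A_1(1)$, so it is nonamenable by Lemma \ref{lem.group}.5. By \eqref{eq.Vaes}, $Q\prec_MN_2(A_2)$. In other words, there is a nonzero projection $e_0\in\cE^{A_1(1)\times A_2}$ whose range has finite right $N_2(A_2)$-dimension. Let $e$ be the supremum of the finitely many projections $\sigma_g(e_0)$, $g\in A_1$. The projection $f$ exists by symmetry.
\end{proof}

\section{Controlling bimodular operators}\label{sec.abelian}

The next theorem is the heart of the proof. By symmetry, it also holds with the indices $1$ and $2$ interchanged.

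\begin{theorem}\label{thm.abelian}
Let $S$ be an open subgroup of $\Gamma_2$ contained in $A_2$. Then $\cD^S$ is abelian and its minimal projections sum to $1$. They form a single $\Gamma_1$-orbit, and the stabilizer in $\Gamma_1$ of each of them fixes a vertex of $V_1$. In particular, $\cD$ is abelian.
\end{theorem}
\begin{proof}
The $\Gamma_1$-invariant $*$-algebra $D=\cD^S$ is the increasing union of the von Neumann algebras $D_j=\cE^{A_1(j)\times S}$. It contains the projections $e$ and $f$ of Proposition \ref{prop.inter}.

\medskip\noindent
\textbf{Step 1. There is a central projection $z\in D$ with $Dz\cong M_k(\C)$ for some $k\geq1$.}

By \eqref{eq.index}, the number $d=\dim_{-N_2(S)}eL^2(M)$ is finite. The elements of $D_je$ can be viewed as $N_1(A_1(j))$-$N_2(S)$-bimodular maps $eL^2(M)\to L^2(M)$, so $\dim D_je\leq d$ by Lemma \ref{lem.mult}. As this bound does not depend on $j$, we get $\dim De\leq d$.

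Hence the nonzero $*$-ideal $\lspan DeD=\lspan\,(De)(De)^*$ of $D$ is finite dimensional, and so it is a direct sum of matrix algebras. Each summand is again an ideal of $D$. Take for $z$ the unit of one of them.

\medskip\noindent
\textbf{Step 2. Let $\Lambda\leq\Gamma_1$ be the stabilizer of $z$. Then $\sum_{g\in\Gamma_1/\Lambda}\sigma_g(z)=1$ and $(Dz)^\Lambda=\C z$.}

The translates $\sigma_g(z)$ are minimal central projections of $D$, so any two of them are equal or orthogonal. Thus, for $T\in(Dz)^\Lambda$, the sum $\sum_{g\in\Gamma_1/\Lambda}\sigma_g(T)$ converges strongly to an element of $\cE^{\Gamma_1\times S}$. By \eqref{eq.erg}, this element is a scalar. Multiplying by $z$ gives $T\in\C z$, and the case $T=z$ gives the first equality.

\medskip\noindent
\textbf{Step 3. The group $\Lambda$ fixes a vertex.}

By Step 2, we may replace $z$ by a translate and assume that $zf\neq0$. Choose $j$ with $Dz\subset D_j$. Then $A_1(j)\leq\Lambda$. Since $zf$ is a nonzero projection in $Dz\cong M_k(\C)$, the projection $z$ is a sum of $k$ projections, each equivalent in $D_j$ to a subprojection of $f$. Therefore
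$$\dim_{N_1(A_1(j))-}zL^2(M)\leq k\,\dim_{N_1(A_1(j))-}fL^2(M)<\infty \; .$$
But $zL^2(M)$ is a nonzero left module over the II$_1$ factor $N_1(\Lambda)$. So \eqref{eq.index} forces $[\Lambda:A_1(j)]<\infty$. Then $\Lambda o_1$ is finite, and $\Lambda$ fixes a vertex.

\medskip\noindent
\textbf{Step 4. We have $k=1$.}

By Step 3, $\Lambda$ is cyclic. A generator acts on $Dz\cong M_k(\C)$ as $\Ad w$ for some unitary $w\in Dz$. Then $w$ is $\Lambda$-invariant, so $w\in\C z$ by Step 2. Hence $\Lambda$ acts trivially on $Dz$, and $Dz=(Dz)^\Lambda=\C z$.

\medskip
It follows that every element of $D$ acts as a scalar on the range of each $\sigma_g(z)$. So $D$ is abelian, and the $\sigma_g(z)$ are its minimal projections. Finally, $\cD$ is the increasing union of the algebras $\cD^{A_2(j)}$.
\end{proof}

\section{Conjugacy of the closures of $\Gamma_1$ and $\Gamma_2$}\label{sec.conj}

Let $G_i$ be the closure of the image of $\Gamma_i$ in the group of all permutations of $V_i$, with the topology of pointwise convergence. This is the \emph{relative profinite completion} used in \cite{HR15}.

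\begin{lemma}\label{lem.domain}
There is a projection $p\in\cE^{A_1\times A_2}$ such that
$$\sum_{g\in\Gamma_1/A_1}\sigma_g(p)=1=\sum_{h\in\Gamma_2/A_2}\sigma_h(p) \; .$$
\end{lemma}
\begin{proof}
By Theorem \ref{thm.abelian}, $\cD^{A_2}$ has a minimal projection $z$ whose stabilizer $\Lambda\leq\Gamma_1$ is contained in $A_1$. The projection $p=\sum_{g\in A_1/\Lambda}\sigma_g(z)$ is fixed by $A_1\times A_2$ and satisfies the first equality.

We claim that $p$ is minimal in $\cD^{A_1}$. Let $q\in\cD^{A_1}$ be a nonzero subprojection of $p$. Then $\sum_{g\in\Gamma_1/A_1}\sigma_g(q)$ is a nonzero projection that is fixed by $\Gamma_1$ and by an open subgroup of $\Gamma_2$. By \eqref{eq.erg} it equals $1$, and multiplying by $p$ gives $q=p$.

Now apply Theorem \ref{thm.abelian} with the indices interchanged. The distinct $\Gamma_2$-translates of $p$ sum to $1$, and the stabilizer of $p$ in $\Gamma_2$ fixes a vertex. This stabilizer contains $A_2$, so by Lemma \ref{lem.group}.1 the vertex is $o_2$ and the stabilizer equals $A_2$.
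\end{proof}

\begin{theorem}\label{thm.conj}
There is a bijection $\varphi:V_1\to V_2$ with $\varphi(o_1)=o_2$ and $\varphi G_1\varphi^{-1}=G_2$.
\end{theorem}
\begin{proof}
Take $p$ as in Lemma \ref{lem.domain}. For $x=go_1$ and $y=ho_2$, put $p_{x,y}=\sigma_{(g,h)}(p)$. These projections lie in $\cD$, so they commute. They satisfy $\sigma_{(g,h)}(p_{x,y})=p_{gx,hy}$ for all $g,h,x,y$, and every row and every column of the matrix $(p_{x,y})$ is a partition of $1$.

Call a finite subset of $V_1\times V_2$ \emph{consistent} if the product of the corresponding projections $p_{x,y}$ is nonzero. A consistent set meets each row and each column at most once. It can also be enlarged to a consistent set that meets any prescribed row or column. Start from $\{(o_1,o_2)\}$ and run through the countably many rows and columns. This produces the graph of a bijection $\varphi:V_1\to V_2$ with $\varphi(o_1)=o_2$, all of whose finite subsets are consistent.

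Fix $g\in\Gamma_1$ and a finite set $F\subset V_1$. The projections
$$q=\prod_{x\in F}p_{x,\varphi(x)}\quad\text{and}\quad q'=\prod_{x\in F}p_{x,\varphi(gx)}=\sigma_{g^{-1}}\Bigl(\prod_{x\in F}p_{gx,\varphi(gx)}\Bigr)$$
are nonzero. The supremum of the $\sigma_h(q)$, $h\in\Gamma_2$, is fixed by $\Gamma_2$ and by the pointwise stabilizer of $F$ in $\Gamma_1$, so it equals $1$ by \eqref{eq.erg}. Hence $\sigma_h(q)q'\neq0$ for some $h\in\Gamma_2$. For every $x\in F$, we get that $p_{x,h\varphi(x)}\,p_{x,\varphi(gx)}\neq0$, that is, $h\varphi(x)=\varphi(gx)$.

Since $F$ was arbitrary, $\varphi g\varphi^{-1}\in G_2$. Thus $\varphi G_1\varphi^{-1}\subset G_2$. The same argument with rows and columns interchanged gives $\varphi^{-1}G_2\varphi\subset G_1$.
\end{proof}

\section{Proof of the main theorem}\label{sec.main}

\begin{proof}[Proof of Theorem \ref{thm.A}]
By Theorem \ref{thm.conj}, we may assume that $\Gamma_1$ and $\Gamma_2$ act on the same set $V$, with the same base point $o$ and the same closure $G$. The stabilizer $K$ of $o$ is open and closed in $G$. It is therefore the closure of the image of $A_1$, and also of $A_2$. In particular, $K$ is abelian, and $A_1$ and $A_2$ have the same orbits in $V$. Lemma \ref{lem.group}.1 gives $n_1=n_2$.

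By Lemma \ref{lem.group}.3, $K$ is finite if and only if $n_i=|m_i|$, and this holds for both $i=1$ and $i=2$. So if $K$ is finite, then $|m_1|=n_1=n_2=|m_2|$ and we are done.

Assume that $K$ is infinite. Then $n_i<|m_i|$, and $\Gamma_i$ embeds in $G$, for $i=1,2$. The identity $b_2\,k^{n_2}\,b_2^{-1}=k^{m_2}$ holds for $k\in A_2$. By continuity, it holds for all $k\in K$, and in particular for $k=a_1$. Choose $g\in\Gamma_1$ with $go=b_2o$. Then $g^{-1}b_2\in K$ commutes with $a_1$, so
$$g\,a_1^{n_2}\,g^{-1}=b_2\,a_1^{n_2}\,b_2^{-1}=a_1^{m_2} \; .$$
The outer terms give a relation in $\Gamma_1$. By Lemma \ref{lem.group}.2, $m_2/n_2$ is an integer power of $m_1/n_1$. By symmetry, $m_1/n_1$ is an integer power of $m_2/n_2$. Both numbers have absolute value greater than $1$, so they are equal. Since $n_1=n_2$, it follows that $m_1=m_2$.
\end{proof}

\end{document}
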